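# Sharp stability and all equality cases for the higher-order Orlicz–Petty projection inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every admissible convex function and every order $m$, we prove that the deficit in the $m$th order Orlicz–Petty projection inequality dominates the least isoperimetric deficit of an affine image of the body. This gives quadratic stability in the symmetric difference metric and, for $n\ge4$, the optimal exponent $(n+1)/2$ in the Banach–Mazur distance. We also determine all maximizers. No smoothness, symmetry or strict convexity is assumed.

## 1. Introduction

Let $n\ge2$ and $m\ge1$. Write $B$ for the unit ball of $\mathbb R^n$, $S$ for its boundary, and $\sigma$ for the uniform probability measure on $S$. Unless stated otherwise, $K\subset\mathbb R^n$ is a convex body with $0\in\operatorname{int}K$. Its support function, radial function, gauge and surface area measure are $h_K,\rho_K,\|\cdot\|_K$ and $S_K$.

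Let $\mathcal C$ be the class of convex functions $\Phi:\mathbb R^m\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(y)+\Phi(-y)>0$ for $y\ne0$. On the space of $m\times n$ matrices $x$, of dimension $N=nm$, put

$$F_K(x)=\frac1{n|K|}\int_S\Phi\Big(\frac{xu}{h_K(u)}\Big)h_K(u)\,dS_K(u),\qquad L_K=\{F_K\le1\}.$$

Up to transposition, $L_K$ is the polar $m$th order Orlicz projection body $\Pi_\Phi^{m,*}K$. Zhou, Ye and Zhang [ZYZ] proved that

$$\delta(K)=\delta_\Phi(K):=1-\frac{|L_K|\,|K|^{-m}}{|L_B|\,|B|^{-m}}\ \ge\ 0. \tag{1}$$

### Previous results

For $m=1$, inequality (1) is due to Lutwak, Yang and Zhang [LYZ], and $\Phi(t)=|t|$ gives Petty's projection inequality. Powers of support functions were treated by Haddad, Langharst, Putterman, Roysdon and Ye [HLPRY]. In [ZYZ], centered ellipsoids are shown to be the only maximizers if $\Phi$ is strictly convex, or if $\Phi=\phi\circ h_Q$ with $\phi$ strictly convex.

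For $m=1$, Böröczky [Bö] proved that every maximizer is an ellipsoid and that

$$\delta(K)\ge c\,d^{840n}\big(\Phi(d^{840})+\Phi(-d^{840})\big).$$

Here $d=d_{BM}(K)$ is the logarithmic Banach–Mazur distance from $K$ to $B$. For $\Phi(t)=|t|^p$ the exponent is $840(n+p)$. He obtained a similar bound for the distance to centered ellipsoids when $\Phi$ is even and $\Phi''$ is positive and continuous on $(0,\infty)$. He also showed that the exponent for Petty's inequality cannot be below $(n+1)/2$.

To our knowledge these are the best previous estimates in this generality. Marín Sola [MS] recently used them to obtain the exponent $840(n+p)$ for the $L_p$ Busemann–Petty centroid inequality. For $m\ge2$, Langharst [La] bounds the deficit of the $m$th order projection body from above. Sharp stability is known for the related affine $L^p$ Sobolev inequality with $1<p<n$ [FLZ, FLY].

### New results

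Define

$$D(K)=\min_{T\in SL(n)}\frac{\operatorname{Per}(TK)}{n|B|^{1/n}|K|^{(n-1)/n}}-1,\qquad b(K)=\|\operatorname{bar}K\|_{K-K},$$

where $\operatorname{bar}K$ is the barycenter. To $\Phi$ we attach

$$P=\Big\{y\in\mathbb R^m:\int_S\Phi(u_1y)\,d\sigma(u)\le1\Big\},\qquad \Phi_0(y)=\lim_{s\downarrow0}\frac{\Phi(sy)}s,$$

$$\tau=\sup\{t\ge0:\Phi=\Phi_0\text{ on }tP\}\in[0,\infty].$$

In both strictly convex cases of [ZYZ], $\tau=0$.

**Theorem 1.** For every $\Phi\in\mathcal C$ there is $c=c(n,m,\Phi)>0$ such that
$$\delta(K)\ge c\,D(K)\quad\text{for all }K.$$
If $\tau<1$, then moreover $\delta(K)\ge c\,\big(D(K)+b(K)^2\big)$.

**Theorem 2.** Let $\Phi\in\mathcal C$. If $\tau\le1$, equality holds in (1) exactly for centered ellipsoids. If $\tau>1$, it holds exactly for
$$K=T(B+a),\qquad T\in GL(n),\quad |a|<1,\quad |a|\le1-1/\tau .$$

Let $\alpha(K)=\inf|K\triangle E|/|K|$, over all ellipsoids $E$ with $|E|=|K|$. Let $d_0(K)$ be the least $t$ such that $E\subset K\subset e^tE$ for some centered ellipsoid $E$. Put

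$$\omega(t)=t^{1/2}\ \ (n=2),\qquad \omega(t)=\big(t\log(e/t)\big)^{1/2}\ \ (n=3),\qquad \omega(t)=t^{2/(n+1)}\ \ (n\ge4).$$

**Corollary 3.** With $C=C(n,m,\Phi)$,
$$\alpha(K)^2\le C\delta(K),\qquad d_{BM}(K)\le C\omega(\delta(K)).$$
If $\tau<1$, then also $\min\{1,d_0(K)\}\le C\omega(\delta(K))$.

Section 5 shows that the power of $D$ is optimal for every $\Phi$. So is the Banach–Mazur estimate for $n\ge4$, and up to the logarithm for $n=3$. The remaining exponents are optimal when $\Phi$ is positively homogeneous of some degree $p\ge1$. Section 6 gives applications to sets of finite perimeter and to centroid bodies. The constants come from a compactness argument and are not explicit.

**Method.** We blow up the loss under Steiner symmetrization near the ball. The symmetrization formula comes from [LYZ, ZYZ], and we use it along parallel chord movements as in [CG]. The idea of relying only on the strict convexity of $\Phi$ at the origin is Böröczky's. Passing from local to global stability by a monotone flow follows [Ch, DEFFL].

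## 2. Preliminaries

Standard facts about convex bodies are in [Sch]. From [ZYZ] we use (1), and the fact that $L_K$ is a convex body with $0$ in its interior which depends continuously on $K$. We also use the quantitative Brunn–Minkowski inequality [FiMP]: for convex bodies $A,A'\subset\mathbb R^m$ of equal volume,

$$\min_a|A\triangle(A'+a)|^2\le C_m|A|\,\big(|\tfrac12(A+A')|-|A|\big). \tag{2}$$

Write $F=F_B$ and $L=L_B$. Since $F_K$ is convex and $F_K(0)=0$, we have $\partial L_K=\{F_K=1\}$. In polar coordinates,

$$F_K(x)=\frac1{|K|}\int_K\Phi(x\nabla\|p\|_K)\,dp=\frac{|B|}{|K|}\int_S\Phi(xU_K)\rho_K^n\,d\sigma,\qquad U_K(u)=\frac u{\rho_K}-\frac{\nabla\rho_K}{\rho_K^2}. \tag{3}$$

Gradients of functions on $S$ are tangential. The first formula gives $L_{TK}=L_KT^{\mathsf T}$, so $\delta$ is $GL(n)$-invariant.

By convexity, the functions $\rho_K$ with $\|\rho_K-1\|_\infty\le\frac12$ are uniformly Lipschitz, and $\rho_K\to1$ in $W^{1,\infty}$ as $K\to B$. For such $K$ with $|K|=|B|$, (3) gives

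$$|F_K-F|\le C\|\rho_K-1\|_{H^1(S)}\quad\text{on each bounded set.} \tag{4}$$

If a convex function $\phi$ is differentiable at $y$, then

$$\phi(y')-\phi(y'')=\nabla\phi(y)\cdot(y'-y'')+o(|y'-y''|)\quad\text{as }y',y''\to y. \tag{5}$$

We say that $\phi_j\to\phi$ *continuously at* $p$ if $\phi_j(p')\to\phi(p)$ as $j\to\infty$ and $p'\to p$. The limit is continuous on the set of such points, and the convergence is uniform on compact subsets of that set.

We write $(y\otimes v)u=(v\cdot u)y$. Given $v\in S$, let $R_v$ be the reflection in $v^\perp$. Put $\bar e=e-(e\cdot v)v$ for vectors and $\bar x=x-(xv)\otimes v$ for matrices. Finally, set

$$\Delta(y;q)=\Phi(y+q)+\Phi(y-q)-2\Phi(y).$$

This is nonnegative, and it is even and convex in $q$.

### 2.1. Moving chords

Fix $v\in S$ and write $K=\{z+sv:z\in K|v^\perp,\ |s-\beta(z)|\le f(z)\}$. The functions $f\pm\beta$ are concave. Replacing $\beta$ by $t\beta$, $|t|\le1$, gives a continuous family of convex bodies $K^t$ of equal volume, with $0$ in their interiors. The body $K^0$ is the Steiner symmetral.

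Put $\langle f\rangle=f-z\cdot\nabla f$ and $\Psi(y,s)=s\Phi(y/s)$. For $\xi v=0$, integration over the upper and lower graphs gives

$$n|K|F_{K^t}(\xi+r\otimes v)=V(\xi)+\sum_\pm\int_{K|v^\perp}\Psi\big(\pm r-\xi\nabla(f\pm t\beta),\ \langle f\pm t\beta\rangle\big)\,dz. \tag{6}$$

The term $V(\xi)$ comes from the vertical part of the boundary and does not depend on $(t,r)$.

Since $\Psi$ is convex, (6) is jointly convex in $(t,r)$. It is also invariant under $(t,r)\mapsto(-t,-r)$. Hence the fibers $A^t_\xi=\{r:\xi+r\otimes v\in L_{K^t}\}$ satisfy

$$A^t_\xi\supset\tfrac{1+t}2A^1_\xi+\tfrac{1-t}2(-A^1_\xi). \tag{7}$$

By Brunn–Minkowski, $|A_\xi^t|\ge|A_\xi^1|$, and therefore $\delta(K^t)\le\delta(K)$.

### 2.2. The body $L$

We have $F(xO)=F(x)$ for $O\in O(n)$, and $P=\{y:y\otimes e\in L\}$ for every $e\in S$. Put

$$\Omega_v=\{\xi\in\operatorname{int}L:\xi v=0\},\qquad A_\xi=\{r:\xi+r\otimes v\in L\}=-A_\xi .$$

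Call $x$ *regular* if $\Phi$ is differentiable at $xu$ for $\sigma$-a.e. $u$. In that case $F$ is differentiable at $x$, and every $xO$ is regular. On zero-dimensional sets, "a.e." refers to counting measure.

**Lemma 4.**

(a) If $x\in L$, then $xv\in P$. If also $xv\ne0$, then $\bar x\in\Omega_v$.

(b) For every $\xi\in\Omega_v$, the matrix $\xi+r\otimes v$ is regular for a.e. $r\in\partial A_\xi$.

(c) For $u\in S$ and $y\in\operatorname{int}P$, regular points are dense in $\{x\in\partial L:xu=y\}$.

*Proof.* (a) We have $(xv)\otimes v=\frac12(x-xR_v)\in L$. Also
$$2F(x)-2F(\bar x)=\int_S\Delta\big(\bar xu;(u\cdot v)xv\big)\,d\sigma(u).$$
If $xv\neq0$, the continuous integrand is positive at $u=v$.

(b) Fix $e\in S\cap v^\perp$. Consider the Lipschitz map $(s,r)\mapsto\cos s\,\xi e+\sin s\,r$ on $(-\frac\pi2,\frac\pi2)\times\partial A_\xi$. If $\nu$ is the unit normal of $A_\xi$ at $r$, its Jacobian is
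$$|\sin s|^{m-1}\,|\cos s\ r\cdot\nu-\sin s\ \xi e\cdot\nu|.$$
This is nonzero a.e., because $r\cdot\nu>0$. By the area formula, the preimage of the nondifferentiability set of $\Phi$ is null. Now integrate over $e$ and apply Fubini's theorem.

(c) Since $y\otimes u\in\operatorname{int}L$, any such $x$ has $xv\ne0$ for some unit $v\perp u$. By (a) and (b), $x$ is a limit of regular boundary points $\bar x+r\otimes v$. All of them map $u$ to $y$. ∎

### 2.3. Flat directions

Write the distributional Hessian as $D^2\Phi=\Lambda\mu$. Here $\mu\ge0$ is its trace, and $\Lambda(y)$ is positive semidefinite with trace one.

Let $\mathcal Z(y_0)$ be the set of $p\in\mathbb R^m$ such that, for every $\kappa>0$, we have $p\cdot\Lambda p\le\kappa$ $\mu$-a.e. in some neighborhood of $y_0$. This is a linear subspace.

If $\mathcal Z(0)=\mathbb R^m$, taking traces shows that $\mu$ vanishes near $0$. Then $\Phi$ is affine near $0$, which is impossible for $\Phi\in\mathcal C$. We may therefore fix $\eta\in\mathbb R^m$ and $y^\circ\in\partial P$ with

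$$\eta\perp\mathcal Z(0),\qquad \eta\cdot y^\circ=h_P(\eta)=1. \tag{8}$$

## 3. Blow-up at the ball

Let $\mathcal Y_k$ be the space of spherical harmonics of degree $k$.

**Proposition 5.** Let $K_j\to B$ with $|K_j|=|B|$. Write $\rho_j=\rho_{K_j}=1+\varepsilon_jw_j$, where $\varepsilon_j>0$ and $\|w_j\|_{H^1}=1$. Suppose that $w_j\rightharpoonup w$ in $H^1(S)$ and $\delta(K_j)=o(\varepsilon_j^2)$. Then:

1. $w\ne0$;
2. $w\in\mathcal Y_0+\mathcal Y_1+\mathcal Y_2$;
3. if $w\in\mathcal Y_1$, then $\tau\ge1$.

The proof occupies this section. Note that $\varepsilon_j\to0$ and $w_j\to w$ in $L^2$. Write $F_j,L_j,U_j$ for the objects attached to $K_j$. All estimates are for large $j$.

### Step 1. The first variation

At every regular $x$, the functions $(F_j-F)/\varepsilon_j$ converge continuously to

$$G(x)=\int_S\big[nw\,\Phi(xu)-\nabla\Phi(xu)\cdot x(wu+\nabla w)\big]\,d\sigma .$$

Indeed, $U_j\to u$ uniformly and $(U_j-u)/\varepsilon_j\rightharpoonup-(wu+\nabla w)$ in $L^2$. If $x_j\to x$, then (5) gives
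$$|\Phi(x_jU_j)-\Phi(x_ju)-\nabla\Phi(xu)\cdot x_j(U_j-u)|\le\kappa_j(u)|U_j-u|,$$
where the $\kappa_j$ are uniformly bounded and tend to $0$ a.e. By Cauchy–Schwarz, this error has integral $o(\varepsilon_j)$. Since $(\rho_j^n-1)/\varepsilon_j\to nw$ in $L^2$, the claim follows from (3).

### Step 2. The fibers are almost symmetric

Fix $v\in S$ and a compact set $\Omega'=s\overline{\Omega_v}$ with $0<s<1$. Constants may depend on $\Omega'$. Let $L_j^0=L_{K_j^0}$; then $L_j^0\to L$. Let $A_{j,\xi}$ and $A^0_{j,\xi}$ be the fibers of $L_j$ and $L_j^0$. For $\xi\in\Omega'$, they lie between two fixed balls centered at $0$. By (1) and (7),

$$0\le\int_{\Omega'}\big(|A^0_{j,\xi}|-|A_{j,\xi}|\big)\,d\xi\le|L|-|L_j|=o(\varepsilon_j^2). \tag{9}$$

By (4), convexity, and $\max_{\Omega'}F<1$,
$$(1-C\varepsilon_j)A_\xi\subset A_{j,\xi}\subset(1+C\varepsilon_j)A_\xi .$$

Let $\varrho(\xi,\theta)$, $\theta\in S^{m-1}$, be the radial function of $A_\xi$. Call $(\xi,\theta)$ regular if $x=\xi+\varrho(\xi,\theta)\theta\otimes v$ is regular. For such $x$ put $\mathbf n(x)=\nabla F(x)v$. Then $\mathbf n(x)\cdot\theta>0$ and $\mathbf n(xR_v)=-\mathbf n(x)$.

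Suppose $a_j:\Omega'\to\mathbb R^m$, and $a_j/\varepsilon_j$ converges uniformly to a continuous function $a$. Then, continuously at regular $(\xi,\theta)$,

$$\frac{\rho_{A_{j,\xi}-a_j(\xi)}(\theta)-\varrho(\xi,\theta)}{\varepsilon_j}\longrightarrow-\frac{G(x)+\mathbf n(x)\cdot a(\xi)}{\mathbf n(x)\cdot\theta}. \tag{10}$$

To see this, subtract the equations $F_j=1$ and $F=1$ at the two corresponding boundary points. These are $O(\varepsilon_j)$ apart, so Step 1 and (5) apply.

Let $g_j(\xi)$ be the barycenter of $A_{j,\xi}$. Apply (10) with $a_j=0$, Lemma 4(b), and dominated convergence in polar coordinates. This shows that $g_j/\varepsilon_j$ converges continuously at every $\xi\in\Omega_v$. The limit $g^v$ is thus continuous, and the convergence is uniform on $\Omega'$.

Let $\varrho_j(\xi,\cdot)$ be the radial function of $A=A_{j,\xi}-g_j(\xi)$. Let $\varrho_j^{\rm ev},\varrho_j^{\rm od}$ be its even and odd parts in $\theta$. We have $\varrho_j^{\rm od}=O(\varepsilon_j)$ uniformly.

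Apply (2) to $A$ and $-A$. Comparing barycenters shows that the optimal translation satisfies $|a|\le C|A\triangle(a-A)|$. Hence, using (7),
$$\int|\varrho_j^{\rm od}|\,d\theta\le C|A\triangle(-A)|\le C\big(|A^0_{j,\xi}|-|A_{j,\xi}|\big)^{1/2}.$$
By (9), on $\Omega'\times S^{m-1}$ we get

$$\iint|\varrho_j^{\rm od}|=o(\varepsilon_j),\qquad\iint(\varrho_j^{\rm od})^2=o(\varepsilon_j^2). \tag{11}$$

By (10) with $a_j=g_j$, the functions $\varrho_j^{\rm od}/\varepsilon_j$ converge continuously at regular points to
$$\frac{G(xR_v)-G(x)-2\mathbf n(x)\cdot g^v(\xi)}{2\,\mathbf n(x)\cdot\theta}.$$
This limit is continuous on the regular set, which has full measure, and it vanishes a.e. by (11). So it vanishes at every regular point. Thus

$$G(xR_v)-G(x)=2\,\mathbf n(x)\cdot g^v(\bar x)\qquad(x\in\partial L\text{ regular},\ xv\ne0). \tag{12}$$

### Step 3. The loss in Jensen's inequality

Let $\varrho_j^0(\xi,\cdot)$ be the radial function of $A^0_{j,\xi}$. By (7), $\varrho_j^0\ge\varrho_j^{\rm ev}$. Also,
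$$|A_{j,\xi}|\le\frac1m\int(\varrho_j^{\rm ev})^m\,d\theta+C\int(\varrho_j^{\rm od})^2\,d\theta.$$
So (9) and (11) give

$$\iint_{\Omega'\times S^{m-1}}(\varrho_j^0-\varrho_j^{\rm ev})=o(\varepsilon_j^2). \tag{13}$$

Parametrize $\Sigma_j=\{x\in\partial L_j^0:\bar x\in\Omega'\}$ by $x=\xi+\varrho^0_j(\xi,\theta)\theta\otimes v$. These maps are uniformly Lipschitz. Indeed, $\varrho_j^0$ is uniformly Lipschitz in $\theta$, and it is bounded and concave in $\xi$ on a fixed neighborhood of $\Omega'$.

On $\Sigma_j$ put $q_j(x)=g_j(\xi)+\varrho_j^{\rm od}(\xi,\theta)\theta$. By Step 2, for regular $x\in\partial L$,

$$q_j(x')/\varepsilon_j\to g^v(\bar x)\quad\text{as }j\to\infty,\ x'\to x,\ x'\in\Sigma_j. \tag{14}$$

Both points $q_j\pm\varrho_j^{\rm ev}\theta$ lie in $\partial A_{j,\xi}$, and the $F_j$ are uniformly Lipschitz on bounded sets. Therefore

$$J_j(x):=\sum_\pm F_j\big(\xi+(q_j(x)\pm xv)\otimes v\big)-2F_{K_j^0}(x)\le C(\varrho_j^0-\varrho_j^{\rm ev}). \tag{15}$$

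Let $f_j,\beta_j$ describe $K_j$ as in §2.1. For $z\in v^\perp$ with $|z|<1$, put

$$u(z)=z+\sqrt{1-|z|^2}\,v,\qquad Y_j=\frac{v-\nabla f_j}{\langle f_j\rangle},\qquad \pi_j=\nabla\beta_j+\langle\beta_j\rangle Y_j .$$

We evaluate $Y_j$ and $\pi_j$ only where the gradients exist. Fix a compact set $\mathcal A\subset\{|z|<1\}$. By concavity, $f_j\pm\beta_j\to\sqrt{1-|z|^2}$ locally in $W^{1,\infty}$. Hence $Y_j\to u(z)$ and $\pi_j\to0$ uniformly on $\mathcal A$. Also $s_\pm:=\langle f_j\pm\beta_j\rangle\le C_0$ on $\mathcal A$ for some constant $C_0$.

The quantity $n|B|J_j(x)$ is the second difference of (6) at $(t,r)=(0,xv)$ with increment $(1,q_j(x))$. Each integrand in (6) has a nonnegative second difference. With $y=xY_j$ and $p=q_j(x)-x\pi_j$, that of the upper integrand is

$$\sum_\pm s_\pm\big[\Phi(y\pm p/s_\pm)-\Phi(y)\big]\ \ge\ C_0\,\Delta(y;p/C_0).$$

The inequality is the monotonicity of difference quotients of a convex function. Combining this with (13) and (15), we obtain

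$$\int_{\mathcal A}I_j(z)\,dz=o(\varepsilon_j^2),\qquad I_j(z):=\int_{\Sigma_j}\Delta\Big(xY_j(z);\frac{q_j(x)-x\pi_j(z)}{C_0}\Big)\,d\mathcal H^{N-1}(x). \tag{16}$$

### Step 4. A small loss produces flat directions

**Lemma 6.** Along a subsequence, let $z_j\to z$ in $\mathcal A$ and $\varepsilon_j\le t_j\to0$. Suppose that
$$\varepsilon_j/t_j\to\lambda,\qquad\pi_j(z_j)/t_j\to\pi,\qquad I_j(z_j)/t_j^2\to0 .$$
Let $u=u(z)$. If $x\in\partial L$, $\bar x\in\operatorname{relint}\Omega'$ and $xu\in\operatorname{int}P$, then
$$p:=\lambda g^v(\bar x)-x\pi\in\mathcal Z(xu).$$

*Proof.* By Lemma 4(c) and the continuity of $g^v$, we may assume that $x$ is regular. Put $y_0=xu$, $Y_j=Y_j(z_j)$ and $s_j=t_j/C_0$. Fix $\kappa>0$.

By (14), there is a neighborhood $W$ of $x$ such that, for large $j$, we have $W\cap\partial L_j^0\subset\Sigma_j$, and on this set
$$p_j(x'):=\frac{q_j(x')-x'\pi_j(z_j)}{t_j}\quad\text{satisfies}\quad\|p_j(x')-p\|_{\ell^1}\le\kappa .$$
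Let $\mathbf e_i$ be the coordinate vectors. Convexity and evenness of $\Delta(y;\cdot)$ give

$$\phi_j(y):=s_j^{-2}\Big[2\Delta(y;s_jp/2)-\sum_{i=1}^m\Delta(y;s_j\kappa\mathbf e_i)\Big]\le s_j^{-2}\Delta\big(y;s_jp_j(x')\big).$$

Consequently the positive parts satisfy

$$\int_{W\cap\partial L_j^0}\phi_j^+(x'Y_j)\,d\mathcal H^{N-1}(x')\to0 .$$

Let $\zeta=x-y_0\otimes u$. Since $\zeta u=0$ and $Y_j\to u$, we can choose $\zeta_j\to\zeta$ with $\zeta_jY_j=0$. Since $y_0\otimes u\in\operatorname{int}L$, we have $x-s\zeta\in\operatorname{int}L$ and $x+s\zeta\notin L$ for small $s>0$. So there is a ball $W'$ about $x$ such that, for large $j$, every line parallel to $\zeta_j$ that meets $W'$ also meets $W\cap\partial L_j^0$.

The function $x'\mapsto\phi_j^+(x'Y_j)$ is constant on these lines. Orthogonal projection along $\zeta_j$ is 1-Lipschitz, so $\int_{W'}\phi_j^+(x'Y_j)\,dx'\to0$. By Fubini's theorem, $\phi_j^+\to0$ in $L^1$ on a fixed neighborhood of $y_0$.

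On the other hand, $\phi_j\to(\frac12p\cdot\Lambda p-\kappa^2)\mu$ in distributions. Hence $p\cdot\Lambda p\le2\kappa^2$ holds $\mu$-a.e. near $y_0$. ∎

### Step 5. Strong convergence of the midpoint functions

Let $u_j^\pm(z)\in S$ be the radial projections of the chord endpoints $z+(\beta_j\pm f_j)v$. On each ball $\{|z|\le s\}$ with $s<1$, they converge in $W^{1,\infty}$ to $u(z)$ and $R_vu(z)$, uniformly in $v$. In particular they are uniformly bi-Lipschitz. From $4f_j\beta_j=\rho_j(u_j^+)^2-\rho_j(u_j^-)^2$ we get

$$\frac{\beta_j}{\varepsilon_j}=\frac{\rho_j(u_j^+)+\rho_j(u_j^-)}{4f_j}\,\big(w_j(u_j^+)-w_j(u_j^-)\big).$$

Thus, on each such ball, $\beta_j/\varepsilon_j$ is bounded in $H^1$ and $\pi_j/\varepsilon_j$ is bounded in $L^2$, uniformly in $v$. Moreover, $\beta_j/\varepsilon_j$ converges there in $L^2$ to

$$\beta^v(z)=\frac{w(u)-w(R_vu)}{2\,u\cdot v},\qquad u=u(z).$$

For $e\in S$ with $e\cdot v\ne0$, put $k^v(e)=\eta\cdot g^v(y^\circ\otimes\bar e)$. By Lemma 4(a), this is well defined and continuous. We claim that

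$$\beta_j/\varepsilon_j\to\beta^v\quad\text{strongly in }H^1_{\rm loc}(\{0<|z|<1\}), \tag{17}$$

and that $\nabla\beta^v$ is continuous on this set, with

$$\nabla\beta^v(z)\cdot e=k^v(e)\qquad(e\in S,\ e\perp u(z),\ e\cdot v\ne0). \tag{18}$$

Let $\mathcal A$ be a small closed ball in $\{0<|z|<1\}$. Let $e(z)\perp u(z)$ be a continuous unit field on $\mathcal A$ with $e(z)\cdot v\ne0$. Choose $\Omega'$ so that its relative interior contains $y^\circ\otimes\bar e(z)$ for all $z\in\mathcal A$. For each $\kappa>0$ there is $C_\kappa$ such that, for large $j$,

$$|\pi_j\cdot e-\varepsilon_jk^v(e)|\le\kappa(\varepsilon_j+|\pi_j|)+C_\kappa I_j^{1/2}\quad\text{a.e. on }\mathcal A. \tag{19}$$

Suppose not. Then along a subsequence (19) fails at points $z_j\to z$, with constants in place of $C_\kappa$ that tend to infinity. Put $t_j=\varepsilon_j+|\pi_j(z_j)|\to0$. The left side of (19) is $O(t_j)$, so $I_j(z_j)/t_j^2\to0$. Along a further subsequence, the hypotheses of Lemma 6 hold with
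$$|\pi\cdot e(z)-\lambda k^v(e(z))|\ge\kappa.$$
Apply that lemma to $x=y^\circ\otimes e(z)$, for which $xu=0$. Taking the scalar product with $\eta$ and using (8) gives $\pi\cdot e(z)=\lambda k^v(e(z))$, a contradiction.

By (16), (19) and the $L^2$ bound on $\pi_j/\varepsilon_j$, we have $\pi_j\cdot e/\varepsilon_j\to k^v(e)$ in $L^2(\mathcal A)$. Since $Y_j\cdot e\to0$ uniformly, also $\nabla\beta_j\cdot e/\varepsilon_j\to k^v(e)$ in $L^2(\mathcal A)$.

Because $0<u(z)\cdot v<1$, we can locally choose $n-1$ such fields whose projections form a basis of $v^\perp$. This proves (17) and the continuity of $\nabla\beta^v$. Every vector $e$ in (18) extends locally to such a field, so (18) follows.

### Step 6. Proof that $w\ne0$

Suppose $w=0$, and let $\mathcal A=\{\frac12\le|z|\le\frac9{10}\}$. By (17), $\pi_j/\varepsilon_j\to0$ in $L^2(\mathcal A)$ for every $v$, and these norms are bounded uniformly in $v$. Computing the gradient of the gauge from the two graphs gives

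$$U_j(u_j^+)=Y_j-\pi_j/s_+,\qquad R_vU_j(u_j^-)=Y_j+\pi_j/s_- .$$

Here $s_\pm$ are bounded below. By dominated convergence,

$$\int_S\int_{\mathcal A}|U_j(u_j^+)-R_vU_j(u_j^-)|^2\,dz\,dv=o(\varepsilon_j^2). \tag{20}$$

In terms of the chord endpoints $p^\pm\in\partial K_j$ and their unit normals $\nu^\pm$,

$$dz\,dv=\frac{|\nu^+\cdot v|\,|\nu^-\cdot v|}{|p^+-p^-|^{n-1}}\,d\mathcal H^{n-1}(p^+)\,d\mathcal H^{n-1}(p^-).$$

Let $\mathcal U=\{(u^+,u^-)\in S\times S:|u^+\cdot u^-|\le\frac14\}$. For these pairs, the chord with endpoints $\rho_j(u^\pm)u^\pm$ has $z\in\mathcal A$, and $dz\,dv\ge c\,d\sigma(u^+)\,d\sigma(u^-)$.

Let $R$ be the reflection exchanging $u^+$ and $u^-$. On $\mathcal U$,
$$|R_v-R|\le C\varepsilon_j\big(|w_j(u^+)|+|w_j(u^-)|\big).$$
Put $X_j=(U_j-u)/\varepsilon_j$. Since $w_j\to0$ in $L^2$, (20) yields

$$\iint_{\mathcal U}|X_j(u^+)-RX_j(u^-)|^2\,d\sigma\,d\sigma\to0 .$$

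As $X_j\rightharpoonup0$ in $L^2(S)$, we have $X_j(u^+)\otimes X_j(u^-)\rightharpoonup0$ in $L^2(S\times S)$. So the cross term tends to zero, and hence $X_j\to0$ in $L^2$. But (3) gives $\|X_j\|_2^2=(1+o(1))\|w_j\|_{H^1}^2\to1$. This contradiction proves assertion 1.

### Step 7. There are no harmonics of degree at least three

By Lemma 4(b) with $\xi=0$, for a.e. $y\in\partial P$ the gauge of $P$ is differentiable at $y$ and all $y\otimes e$, $e\in S$, are regular. For these $y$, the invariance of $F$ gives
$$\nabla F(y\otimes e)=\lambda(y)\,\nabla\|y\|_P\otimes e,$$
and convexity gives $\lambda(y)\ge1$. The functions $\ell_y(e)=-G(y\otimes e)/\lambda(y)$ are uniformly bounded. By (12),

$$\ell_y(e)-\ell_y(R_ve)=2(e\cdot v)\,\nabla\|y\|_P\cdot g^v(y\otimes\bar e)\qquad(e\cdot v\ne0).$$

By (8), $\eta$ is a subgradient of $\|\cdot\|_P$ at $y^\circ$. Every subgradient of a convex function is a finite convex combination of limits of gradients at nearby points, and these points may be chosen outside any given null set [Cl, Theorem 2.5.1]. Take the corresponding convex combinations of the $\ell_y$ and pass to a weak limit in $L^2(S)$. We obtain a function $\ell$, independent of $v$, with
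$$\ell(e)-\ell(R_ve)=2(e\cdot v)k^v(e)\quad\text{for every $v$ and a.e. }e.$$

Combine this with (18), applied to both $v$ and $-v$. For every $v$ and a.e. orthonormal pair $(u,e)$,

$$(e\cdot v)\ \partial_e\Big[\frac{w(u)-w(R_vu)}{u\cdot v}\Big]=\ell(e)-\ell(R_ve), \tag{21}$$

where the derivative is taken in $u\in S$.

The complex-valued solutions $(w,\ell)$ of (21) form a closed $O(n)$-invariant subspace of $H^1\times L^2$. Projection onto degree $k$ preserves this subspace, since it is an average over $O(n)$ against a character.

Suppose $w$ has a nonzero component of degree $k\ge3$. Since $\mathcal Y_k$ is irreducible, there is a solution $\big((u_1+iu_2)^k,\ell'\big)$ with $\ell'\in\mathcal Y_k$. Averaging over rotations of the $(u_1,u_2)$-plane against the appropriate character, we may assume that $\ell'=c\,e^{ik\theta}$ on the unit circle of that plane.

For polynomials, (21) holds wherever it is defined. Take $v=\mathbf e_2$, $u=(\cos\theta,\sin\theta,0,\dots,0)$ and $e=du/d\theta$. Then

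$$\cos\theta\ \frac d{d\theta}\,\frac{\sin k\theta}{\sin\theta}=c\,\sin\big(k(\theta+\tfrac\pi2)\big).$$

Now $\sin k\theta/\sin\theta=\sum_{l=0}^{k-1}e^{i(k-1-2l)\theta}$. So the coefficient of $e^{i(k-2)\theta}$ is $i(k-2)\ne0$ on the left, and $0$ on the right. This contradiction proves assertion 2.

### Step 8. Degree one

Let $w(u)=a\,u\cdot v$ with $a>0$ and $v\in S$, and use this $v$. Then $\beta^v\equiv a$. By (17), $\pi_j/\varepsilon_j\to a\,u(z)$ in $L^2_{\rm loc}(\{0<|z|<1\})$.

Fix $z$ with $0<|z|<1$. By this convergence and (16), we can choose $z_j\to z$ with $\pi_j(z_j)/\varepsilon_j\to a\,u(z)$ and $I_j(z_j)/\varepsilon_j^2\to0$. Apply Lemma 6 with $t_j=\varepsilon_j$ and $x=r\otimes v$, where $r\in\partial P$. The points $xu=\sqrt{1-|z|^2}\,r$ fill $\operatorname{int}P\setminus\{0\}$. With $y_*=g^v(0)/a$, we obtain

$$y-y_*\in\mathcal Z(y)\qquad\text{for all }y\in\operatorname{int}P\setminus\{0\}.$$

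Thus, for any $\kappa>0$, every point of $\operatorname{int}P\setminus\{0\}$ has a neighborhood in which $|\Lambda(y)^{1/2}(y-y_*)|\le\kappa$ holds $\mu$-a.e. It follows that $(D^2\Phi)(y-y_*)=0$ on $\operatorname{int}P\setminus\{0\}$.

This identity extends across $0$. If $m\ge2$, then $\mu(\{0\})=0$, because $\Phi$ is locally Lipschitz and so $\mu(\{|y|<r\})\le Cr^{m-1}$. If $m=1$, then (18) gives $k^v(e)=0$ for $0<e\cdot v<1$, and letting $e\to v$ gives $y_*=0$.

Therefore $\Phi-(y-y_*)\cdot\nabla\Phi$ has zero distributional gradient on $\operatorname{int}P$, and is a.e. constant there. Solving this equation along rays from $y_*$ shows that, within $P$, the function $\Phi$ is affine on almost every such ray. By continuity this holds for every ray.

If $y_*\ne0$, the ray through $0$ contradicts $\Phi(y)+\Phi(-y)>0$. So $y_*=0$ and $\Phi=\Phi_0$ on $P$, that is, $\tau\ge1$. This completes the proof of Proposition 5. ∎

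## 4. Proofs of the main results

We first consider two cases:

- **Case A:** $\tau<1$.
- **Case B:** $\Phi$ is positively homogeneous of degree one. Here $\delta$ is also translation invariant.

Define a normalization $K^\sharp$ as follows. In Case B, first translate the barycenter to $0$. In both cases, apply the unique positive definite map that makes the volume $|B|$ and makes $\int_Kp\otimes p\,dp$ a multiple of the identity. The map $K\mapsto K^\sharp$ is continuous and preserves $\delta$.

**Proposition 7.** In Cases A and B there are $c>0$ and $r_0\in(0,\frac12]$ such that

$$\delta(K)\ge\begin{cases}c\,\|\rho_{K^\sharp}-1\|_{H^1}^2&\text{if }\|\rho_{K^\sharp}-1\|_\infty\le r_0,\\ c&\text{otherwise.}\end{cases}$$

*Proof.* If the first estimate fails for all $c$ and $r_0$, there is a sequence of normalized bodies satisfying the hypotheses of Proposition 5. The normalization says that
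$$\int_S(\rho_j^{n+k}-1)Y\,d\sigma=0\qquad(Y\in\mathcal Y_k)$$
for $k=0,2$, and in Case B also for $k=1$. Dividing by $\varepsilon_j$ and passing to the limit gives $w\perp\mathcal Y_k$ for these $k$. By Proposition 5, $0\ne w\in\mathcal Y_1$ and $\tau\ge1$. This is impossible in either case.

Now let $\|\rho_{K^\sharp}-1\|_\infty>r_0$. Finitely many Steiner symmetrizations in hyperplanes through $0$ bring $K$ arbitrarily close to a centered ball. Interpolating as in §2.1 gives a continuous path along which $\delta\le\delta(K)$. Some body $\tilde K$ on this path has $\|\rho_{\tilde K^\sharp}-1\|_\infty=r_0$. The uniform Lipschitz bound gives $\|\rho_{\tilde K^\sharp}-1\|_2\ge c(n,r_0)>0$. The first estimate, applied to $\tilde K$, now proves the second. ∎

**Proof of Theorem 1.** The quantities $D$ and $b$ are $GL(n)$-invariant, and $D$ is translation invariant. Moreover $b\le1$, and $D$ is bounded by John's theorem.

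If $\rho=\rho_{K^\sharp}$ satisfies $\|\rho-1\|_\infty\le r_0$, then $\int\rho^{n-1}d\sigma\le1$ by Hölder's inequality. Hence

$$D(K)\le\int_S\rho^{n-2}\sqrt{\rho^2+|\nabla\rho|^2}\,d\sigma-1\le C\|\nabla\rho\|_2^2,\qquad b(K^\sharp)\le C\|\rho-1\|_2 .$$

So Proposition 7 proves the theorem in Cases A and B.

Now let $\tau\ge1$. Then $\Phi_0\in\mathcal C$ falls under Case B. We have $\Phi_0\le\Phi$ everywhere, with equality on $P$. By Lemma 4(a), the functions $F_B$ built from $\Phi$ and from $\Phi_0$ agree on $L$. Hence both define the same body $L_B$. For general $K$, the body $L_K$ for $\Phi$ is contained in the one for $\Phi_0$. Therefore
$$\delta_\Phi(K)\ge\delta_{\Phi_0}(K)\ge cD(K).\qquad∎$$

**Proof of Theorem 2.** By Theorem 1, every maximizer is an ellipsoid, and it is centered if $\tau<1$. Centered ellipsoids are always maximizers. It remains to consider $\tau\ge1$ and $K=B+a$ with $|a|<1$.

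For $x\in\partial L$,

$$F_{B+a}(x)=\int_S\Phi\Big(\frac{xu}{1+a\cdot u}\Big)(1+a\cdot u)\,d\sigma\ \ge\ \int_S\Phi_0(xu)\,d\sigma=1 .$$

So $\delta(B+a)=0$ if and only if $\Phi=\Phi_0$ at all points $xu/(1+a\cdot u)$ with $x\in\partial L$ and $u\in S$.

These points lie in $(1-|a|)^{-1}P$. They include its whole boundary: take $a\cdot u=-|a|$ and $x=y\otimes u$ with $y\in\partial P$. By convexity, $\Phi(y)=\Phi_0(y)$ implies $\Phi=\Phi_0$ on $[0,y]$. Hence equality holds exactly when $(1-|a|)^{-1}\le\tau$. ∎

**Proof of Corollary 3.** We use two stability theorems for the isoperimetric inequality. Let $t$ denote the relative isoperimetric deficit.

- For sets of finite perimeter, the squared Fraenkel asymmetry is at most $C_nt$ [FuMP].
- A convex body of volume $|B|$ with small $t$ is within Hausdorff distance $C_n\omega(t)$ of the unit ball centered at its barycenter [Fu].

The quantities to be estimated are bounded, so we may assume that $\delta(K)$ is small. Apply both results to a linear image of $K$ of volume $|B|$ that attains $D(K)$, and use Theorem 1. If $\tau<1$, the barycenter of this image has norm at most $Cb(K)\le C\sqrt{\delta(K)}\le C\omega(\delta(K))$. This gives the bound on $d_0$. ∎

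## 5. Sharpness

Let $\lambda$ be the cone probability measure on $\partial L$, so that
$$|L_K|/|L|=\int\|x\|_{L_K}^{-N}\,d\lambda(x).$$
By invariance, $\int\Phi(xp)\,d\lambda(x)=\psi(|p|)$ for a locally Lipschitz function $\psi$ with $\psi(1)=1$.

**Arbitrary $\Phi$.** We adapt the example in [Bö]. For small $\gamma>0$, let $K$ be the convex hull of $B$ and the points $\pm\mathbf e_i/\cos\gamma$. Then $|K|-|B|\asymp\gamma^{n+1}$. Also $h_K=1$ on the support of $S_K$, so $\operatorname{Per}K=n|K|$.

The body $K$ has the symmetries of the cube. Hence $S_K$ is isotropic and $K$ is in minimal surface position. Averaging quadratic forms over these symmetries shows that balls realize its Banach–Mazur distance. Thus

$$D(K)=(|K|/|B|)^{1/n}-1\asymp\gamma^{n+1},\qquad d_{BM}(K)=-\log\cos\gamma\asymp\gamma^2 .$$

We show that $\delta(K)\le C\gamma^{n+1}$. Write $S_K-S_B=\sum_e\nu_e$, where $e$ runs over the vectors $\pm\mathbf e_i$. Each $\nu_e$ is supported in $\{u\cdot e\ge\cos\gamma\}$, has total variation $O(\gamma^{n-1})$, and satisfies $\int u\,d\nu_e=0$. In particular,
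$$\nu_e(S)=\int(1-u\cdot e)\,d\nu_e=O(\gamma^{n+1}).$$

Subtract from $u\mapsto\Phi(xu)$ a supporting affine function at $e$. The remainder lies between $0$ and $\Delta(xe;x(u-e))$. So, for $x\in\partial L$,

$$(F_K(x)-1)_+\le C\gamma^{n+1}+C\sum_e\int\Delta\big(xe;x(u-e)\big)\,d|\nu_e|(u).$$

The $\lambda$-average of the last integrand is $\psi(|2e-u|)-\psi(1)=O(\gamma^2)$. Since $\|x\|_{L_K}\le\max\{1,F_K(x)\}$, we get $|L_K|/|L|\ge1-C\gamma^{n+1}$. With Theorem 1, this gives

$$\delta(K)\asymp D(K)\asymp d_{BM}(K)^{(n+1)/2}.$$

**$\Phi$ homogeneous of degree $p\ge1$.** Here $F_K=\|\cdot\|_{L_K}^p$ and $\psi(s)=s^p$. For $|K|=|B|$, Jensen's inequality and (3) give

$$1-\delta(K)\ge\Big(\int_S|U_K|^p\rho_K^n\,d\sigma\Big)^{-N/p}. \tag{22}$$

Take $\rho_K=c_t(1+tY)$, where $0\ne Y\in\mathcal Y_k$, $k\ge1$, and $c_t=1+O(t^2)$ normalizes the volume. For small $t>0$ this body is convex, and (22) gives $\delta(K)=O(t^2)$.

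For $k=1$ we have $b(K)\asymp t$. For $k=4$, both $\alpha(K)$ and $d_{BM}(K)$ are at least $ct$. Indeed, the radial functions of ellipsoids near $B$ form a smooth finite-dimensional family with tangent space $\mathcal Y_0+\mathcal Y_1+\mathcal Y_2$ at $B$. This proves the remaining optimality claims.

For $p=1$, (22) gives $\delta\le ND$, as in [La]. So for every $\Phi\in\mathcal C$ of degree one, including Petty's original case,
$$cD(K)\le\delta(K)\le nm\,D(K).$$

## 6. Two applications

**Corollary 8.** Let $\Phi\in\mathcal C$ be positively homogeneous of degree one. For a set $E$ of finite perimeter with $0<|E|<\infty$, define $\delta(E)$ using
$$F_E(x)=\frac1{n|E|}\int_{\partial^*E}\Phi(x\nu_E)\,d\mathcal H^{n-1}.$$
Then $\alpha(E)^2\le C\delta(E)$.

*Proof.* We use convexification, as in [Zh]. By Minkowski's existence theorem, some convex body $K$ has the same surface area measure as $E$. Wulff's inequality gives $q:=(|E|/|K|)^{(n-1)/n}\le1$. From the definitions,
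$$1-\delta(E)=(1-\delta(K))q^N,\qquad1+D(E)=(1+D(K))/q .$$
So $\delta(K)$ and $1-q$ are both at most $\delta(E)$. If $\delta(E)\le\frac12$, Theorem 1 gives $D(E)\le C\delta(E)$, and [FuMP] completes the proof. Otherwise use $\alpha\le2$. ∎

For a star body $M$ and $p\ge1$, the $L_p$ centroid body is defined by $h_{\Gamma_pM}(u)^p=c_{n,p}|M|^{-1}\int_M|x\cdot u|^p\,dx$, normalized so that $\Gamma_pB=B$.

**Corollary 9.** For every star body $M$,
$$|\Gamma_pM|/|M|\ge1+c(n,p)\,\alpha(M)^2 .$$

*Proof.* Take $m=1$, $\Phi(t)=|t|^p$ and $K=\Gamma_pM$. Write $|K|/|M|=1+\epsilon$. Let $M'$ be the dilate of $L_K$ with volume $|M|$. By Fubini's theorem, $|M|^{-1}\int_MF_K=1/c_{n,p}$. Fixing the constant by the case $M=B$, we get

$$\big((1-\delta(K))(1+\epsilon)\big)^{p/n}=\frac{n+p}{n|M|}\int_M\|x\|_{M'}^p\,dx=1+\frac{n+p}{n|M|}\int_{M\triangle M'}\big|\|x\|_{M'}^p-1\big|\,dx .$$

For $s\le1$, the set where the last integrand is at most $s$ has volume at most $Cs|M|$. So the right side is at least $1+c(|M\triangle M'|/|M|)^2$. It follows that $\delta(K)\le\epsilon$ and $|M\triangle M'|\le C\sqrt\epsilon\,|M|$.

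We may assume that $\epsilon$ is small. Since $K$ is symmetric, $K^\sharp$ is a linear image of $K$. As $L$ is a ball when $m=1$, Proposition 7 and (4) give $\alpha(M')=\alpha(L_{K^\sharp})\le C\sqrt\epsilon$. The triangle inequality completes the proof. ∎
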